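\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \textbf{Conserved Quantities and Casimir Energy of Kerr-anti-de Sitter Spacetimes in All Dimensions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}
ABSTRACT
\end{center}

We compare the conformal and counterterm charges of the general Kerr-anti-de Sitter black hole in every dimension $d\geq 4$. With counterterms built from the Lovelock densities of the boundary, we obtain a closed formula for the Casimir energy, valid for all odd $d$ and all rotation parameters. The same formula gives the Kounterterm vacuum energy, previously known for $d\leq 9$. For the counterterms of Kraus, Larsen and Siebelink we find an additional finite term beginning at $d=9$, and evaluate it with all rotation parameters for $d=9$ and $11$. This term accounts exactly for the disagreement between the two published nine-dimensional results.

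\newpage

\section{Introduction}

The mass of an asymptotically anti-de Sitter (AdS) spacetime can be defined in more than one way. The conformal method \cite{amd} uses the electric part of the Weyl tensor at infinity, and gives zero for AdS itself. The counterterm method \cite{bk,ejm,kls} uses a renormalized boundary stress tensor. In odd spacetime dimensions it gives a different answer, and in the AdS/CFT correspondence the difference is the Casimir energy of the boundary theory.

Das and Mann \cite{dm} computed this difference for Kerr-AdS black holes with one rotation parameter and $d\leq 9$, using the counterterms of Kraus, Larsen and Siebelink (KLS) \cite{kls}. Results for $d\leq 7$, including both rotation parameters in $d=5$, are in \cite{aj}. The general Kerr-AdS metric was later found in \cite{glpp}, and its mass and angular momenta in \cite{gpp1}. It is now understood that the difference between the two methods depends only on the boundary metric \cite{him,ps}. On the Einstein static universe it is a known constant \cite{ejm,gpp2}. On the boundary metric selected by Boyer-Lindquist coordinates, which is the one used in \cite{dm,aj} and here, it depends on the rotation parameters.

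The most complete evaluation of this function that we know of is by Olavarria and Olea \cite{oo}. Using Kounterterms \cite{olea}, they reduced it to an angular integral, which they computed with all rotation parameters for $d=5,7,9$. They left open the formula for general odd $d$, suggesting that it might involve a parametric integral. They also found that their result for $d=9$ disagrees with \cite{dm}, and tentatively attributed this to an integration by parts in the counterterms.

In this paper we settle both questions. We first use counterterms made of Lovelock densities, and show that for $d=2N+1$ the two masses differ by
\begin{equation}
E_c=\frac{\pi^{N-1}\ell^{2N-2}}{4G\,(N-1)!\,\prod_j\Xi_j}\int_0^{1/2}\frac{d\tau}{(1-\tau)^2}\;[x^N]\prod_{j=1}^N\frac{(\tau-x\Xi_j)^2}{1-x\Xi_j}. \label{main}
\end{equation}
Here $\ell$ is the AdS radius, $\Xi_j=1-a_j^2/\ell^2>0$, and $[x^N]$ extracts the coefficient of $x^N$. We show that (\ref{main}) is also the Kounterterm energy. We then turn to the KLS counterterms. They give (\ref{main}) for $d\leq7$, and we obtain their Casimir energy with all rotation parameters for $d=9$ and $11$.

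Two of our ingredients have close precedents. Simplified counterterms for conformally flat boundaries were constructed in \cite{yale} and, for all dimensions, in \cite{amop}. The vacuum stress tensor that we find is the one derived from the trace anomaly by Herzog and Huang \cite{hh}. What is new here is the formula (\ref{main}), its consequences, and the KLS corrections to it.

\section{The Conformal and Counterterm Methods}

We set $\ell=G=1$ and write $n=d-1=2N+\epsilon$, with $\epsilon=0$ or $1$. In coordinates that do not rotate at infinity, the Kerr-AdS metric is \cite{glpp,gpp2}
\begin{align}
ds^2={}&-W(1+r^2)dt^2+\frac{U\,dr^2}{V-2m}+\frac{2m}{U}\,(k_a dx^a)^2+\sum_i\frac{r^2+a_i^2}{\Xi_i}\left(d\mu_i^2+\mu_i^2d\phi_i^2\right)\notag\\
&-\frac{1}{W(1+r^2)}\Big(\sum_i\frac{r^2+a_i^2}{\Xi_i}\,\mu_id\mu_i\Big)^2, \label{metric}
\end{align}
where $\sum_i\mu_i^2=1$ and
\begin{gather*}
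k_adx^a=Wdt-\sum_i\frac{a_i\mu_i^2}{\Xi_i}d\phi_i,\qquad W=\sum_i\frac{\mu_i^2}{\Xi_i},\\
U=r^\epsilon\sum_i\frac{\mu_i^2}{r^2+a_i^2}\prod_{j=1}^N(r^2+a_j^2),\qquad V=r^{\epsilon-2}(1+r^2)\prod_{j=1}^N(r^2+a_j^2).
\end{gather*}
The sums run to $N+\epsilon$. For $\epsilon=1$, $a_{N+1}=0$ and there is no angle $\phi_{N+1}$.

The boundary metric $g$ is the limit of $r^{-2}ds^2$ on surfaces of constant $r$. It is conformal to the Einstein static universe \cite{gpp2}:
\begin{equation}
g=\frac{-dt^2+d\hat\mu\cdot d\hat\mu}{\hat\mu\cdot A\hat\mu},\qquad A={\rm diag}(\Xi_1,\Xi_1,\dots,\Xi_N,\Xi_N). \label{g}
\end{equation}
Here $\hat\mu$ is a unit vector in $\mathbb{R}^n$, and $A$ has a further entry $1$ if $\epsilon=1$. The unit vector with moduli $\mu_i$ and phases $\phi_i$ is $\mu=A^{1/2}\hat\mu/|A^{1/2}\hat\mu|$. The map $\hat\mu\mapsto\mu$ has Jacobian $\det A^{1/2}/|A^{1/2}\hat\mu|^n$. Hence, on a section of constant $t$,
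\begin{equation}
\oint\sqrt{-g}\,f=\frac{\mathcal{A}}{\prod_j\Xi_j}\,\langle f\rangle, \label{measure}
\end{equation}
where $\mathcal{A}$ is the area of the unit $S^{n-1}$ and $\langle\ \rangle$ is the uniform average over $\mu$.

Near infinity we use the Fefferman-Graham form $ds^2=(dz^2+g_z)/z^2$. Since $g$ is conformally flat,
\begin{equation}
g_z=g\left(1-\tfrac12z^2P\right)^2+z^nH+O(z^{n+1}), \label{fg}
\end{equation}
where $P$ is the Schouten tensor of $g$. The first term is exact for $m=0$ \cite{ss}. The leading terms of (\ref{metric}) that contain $m$ are $2mz^{n-2}[(k_adx^a)^2+dz^2]$. Absorbing the $dz^2$ term in the new coordinate $z(1+mz^n/n)$ gives
\begin{equation}
H_{ab}=2m\left(k_ak_b+g_{ab}/n\right).
\end{equation}
This is traceless, because $k_ak^a=-1$.

A surface of constant $z$ has metric $\gamma=g_z/z^2$ and extrinsic curvature $K^a_b=\delta^a_b-\frac z2(g_z^{-1}\partial_zg_z)^a_b$. The mass changes $K^a_b$ by $-\frac n2z^nH^a_b$ at leading order. The rescaled electric part of the Weyl tensor is therefore
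\[
\mathcal{E}^a_b=\lim_{z\to0}z^{-n}\left(\delta^a_b-K^a_cK^c_b+z\partial_zK^a_b\right)=-\tfrac12n(n-2)H^a_b .
\]
In both methods the charges have the form
\begin{equation}
E=-\oint\sqrt{-g}\,T^t_t,\qquad J_i=\oint\sqrt{-g}\,T^t_{\phi_i}. \label{charges}
\end{equation}
The conformal method takes $T=-\mathcal{E}/[8\pi(n-2)]=nH/16\pi$. With $k^t=-1$ and $\langle\mu_i^2\rangle=2/n$ for $i\le N$, we recover the values of \cite{gpp1}:
\begin{equation}
E_{\rm conf}=\frac{m\mathcal{A}}{4\pi\prod_j\Xi_j}\Big(\sum_{i=1}^N\frac1{\Xi_i}-\frac{1-\epsilon}{2}\Big),\qquad J_i=\frac{ma_i\mathcal{A}}{4\pi\Xi_i\prod_j\Xi_j}. \label{conf}
\end{equation}
The mass tabulated in \cite{dm} refers to a rotating frame and equals $E-\sum_ia_iJ_i$.

\bigskip

In the counterterm method one adds $\frac1{8\pi}\int\sqrt\gamma\,\mathcal{L}$ to the Euclidean Einstein and Gibbons-Hawking action, with $\mathcal{L}$ a local scalar built from $\gamma$. Defining $\Pi$ by $\delta\int\sqrt\gamma\,\mathcal{L}=\frac12\int\sqrt\gamma\,\Pi^{ab}\delta\gamma_{ab}$, one has
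\begin{equation}
T^a_b=\frac1{8\pi}\lim_{z\to0}z^{-n}\left(K\delta^a_b-K^a_b-\Pi^a_b\right). \label{T}
\end{equation}
The mass affects the curvature terms of $\Pi^a_b$ only at order $z^{n+2}$. Thus $T=nH/16\pi+T_{\rm vac}$, where $T_{\rm vac}$ is the value at $m=0$. The vacuum is invariant under $t\to-t$, so $T_{\rm vac}$ carries no angular momentum. For $m=0$ the bracket in (\ref{T}) is a power series in $z^2$, so if $n$ is odd and the limit exists, then $T_{\rm vac}=0$. As expected from \cite{him,ps}, the methods can differ only in the mass and only for odd $d$. The difference is the same in the rotating and non-rotating frames.

We choose the counterterms
\begin{equation}
\mathcal{L}=\sum_{0\le 2j<n}\alpha_jL_j,\qquad \alpha_j=\binom{1/2}{j}\frac{2^jj!\,(n-1-2j)!}{(n-2)!}, \label{lov}
\end{equation}
where the Lovelock densities of $\gamma$ are normalized as
\[
L_j=\frac1{4^jj!}\,\delta^{a_1\dots a_{2j}}_{b_1\dots b_{2j}}R^{b_1b_2}{}_{a_1a_2}\cdots R^{b_{2j-1}b_{2j}}{}_{a_{2j-1}a_{2j}} .
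\]
Let $p_a$ be the eigenvalues of $P$, and put $x_a=z^2p_a/2$. For $m=0$, equation (\ref{fg}) and the Gauss equation show that both curvatures of $\gamma$ are diagonal, with
\begin{equation}
K_a=\frac{1+x_a}{1-x_a},\qquad \kappa_{ab}:=R^{ab}{}_{ab}=K_aK_b-1=\frac{2(x_a+x_b)}{(1-x_a)(1-x_b)} \label{gauss}
\end{equation}
(no sums). For diagonal curvature, $L_j$ is the sum, over all sets of $j$ disjoint pairs of indices, of the product of the corresponding $\kappa$'s. Its contribution to the $a$-th eigenvalue of $\Pi$ is the same sum restricted to pairs that avoid $a$.

Now multiply the $a$-th eigenvalue of the bracket in (\ref{T}) by $\prod_{b\neq a}(1-x_b)$. The result is a symmetric polynomial in the $n-1$ variables $x_b$, $b\neq a$, of degree at most one in each. It is therefore a linear combination of their elementary symmetric functions $\sigma_k$, and the coefficients can be read off by setting every $x_b=x$. In that case $\kappa=4x/(1-x)^2$, and the number of sets of $j$ disjoint pairs is $(n-1)!/[2^jj!(n-1-2j)!]$. The eigenvalue becomes
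\[
(n-1)\Big[\sqrt{1+\kappa}-\sum_{2j<n}\binom{1/2}{j}\kappa^j\Big].
\]
No $\sigma_k$ with $2k<n$ occurs, so (\ref{T}) is finite in every dimension. For $n=2N$ the leading term is
\[
(2N-1)\binom{1/2}{N}(4x)^N=2(-1)^{N-1}\binom{2N-1}{N}x^N ,
\]
and the coefficient of $\sigma_N$ is $2(-1)^{N-1}$. The eigenvalues of $T_{\rm vac}$ are thus
\begin{equation}
(T_{\rm vac})_a=-\frac1{4\pi}\left(-\frac12\right)^N\sigma_N(p_b:b\neq a). \label{Tvac}
\end{equation}

The same limit results from the surfaces of constant $r$ used in \cite{dm}. The surface $r=r_0$ is the level set $z=1/r_0$ for a boundary metric $e^{2\omega}g$, with $\omega$ and its derivatives of order $r_0^{-2}$, and the expansions above are uniform in such $\omega$.

\bigskip

From now on $n=2N$. To find $P$, continue to Euclidean time $t_E$ and put $\chi=e^{t_E}\hat\mu$. Then $g=d\chi\cdot d\chi/u^2$ with $u^2=\chi\cdot A\chi$. Let $v=\partial u=A^{1/2}\mu$. In the orthonormal frame $\mathbf{e}_a=u\partial_a$ the Schouten tensor is $u\,\partial\partial u-\frac12|\partial u|^2$, that is,
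\begin{equation}
P=M-\frac s2,\qquad M=A-v\otimes v,\qquad s=v\cdot v=\sum_i\Xi_iy_i . \label{P}
\end{equation}
The variables $y_i=\mu_i^2$ are uniformly distributed on the simplex $\sum_iy_i=1$. The determinant of a rank one perturbation gives
\begin{equation}
\det(1+xM)=\prod_j(1+x\Xi_j)^2\sum_i\frac{y_i}{1+x\Xi_i}. \label{det}
\end{equation}
The matrix $M$ annihilates the time direction $\chi$. Its spatial part therefore has characteristic polynomial $\sum_iy_iq_i(\eta)$, where
\[
q(\eta)=\prod_j(\eta-\Xi_j),\qquad q_i(\eta)=\frac{q(\eta)^2}{\eta-\Xi_i}.
\]
Write $P_\perp$ for the spatial part of $P$. Expanding this polynomial about $\eta=s/2$, and using (\ref{measure}), (\ref{charges}) and (\ref{Tvac}), we get
\begin{equation}
E_c=\frac{(-1)^N\mathcal{A}\,\langle\sigma_N(P_\perp)\rangle}{2^{N+2}\pi\prod_j\Xi_j}=\frac{\mathcal{A}}{2^{N+2}\pi\prod_j\Xi_j}\sum_i\frac{\langle y_i\,q_i^{(N-1)}(s/2)\rangle}{(N-1)!}. \label{Ec}
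\end{equation}

The average can be done with the Hermite-Genocchi formula for divided differences \cite{deboor}. It states that for a polynomial $f$ and a large circular contour,
\[
\langle f^{(N-1)}(s)\rangle=(N-1)!\oint\frac{d\zeta}{2\pi i}\frac{f(\zeta)}{q(\zeta)} .
\]
Differentiating with respect to $\Xi_i$ at fixed $f$ gives
\[
\langle y_if^{(N)}(s)\rangle=(N-1)!\oint\frac{d\zeta}{2\pi i}\frac{f(\zeta)}{(\zeta-\Xi_i)q(\zeta)} .
\]
We apply this to $f(\zeta)=2^N\int_0^{\zeta/2}q_i(\eta)d\eta$, for which $f^{(N)}(s)=q_i^{(N-1)}(s/2)$. With $F=q(\eta)^2/q(\zeta)$ the result is
\begin{equation}
E_c=\frac{\mathcal{A}}{4\pi\prod_j\Xi_j}\oint\frac{d\zeta}{2\pi i}\int_0^{\zeta/2}d\eta\,\sum_i\frac{F}{(\eta-\Xi_i)(\zeta-\Xi_i)} .
\end{equation}
Let $\mathcal{D}=\partial_\zeta+\frac12\partial_\eta$. By partial fractions the integrand equals
\[
\frac{\mathcal{D}F}{\zeta-\eta}=\mathcal{D}\left(\frac F{\zeta-\eta}\right)+\frac{F}{2(\zeta-\eta)^2}.
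\]
Because $\mathcal{D}$ is tangent to the line $\eta=\zeta/2$,
\[
\int_0^{\zeta/2}\mathcal{D}\left(\frac F{\zeta-\eta}\right)d\eta=\frac d{d\zeta}\int_0^{\zeta/2}\frac{F\,d\eta}{\zeta-\eta}-\frac{q(0)^2}{2\zeta q(\zeta)} .
\]
The first term on the right is the derivative of a rational function, and the second is $O(\zeta^{-2})$. Neither contributes to the contour integral. Setting $\eta=\tau\zeta$ in what remains, we obtain
\begin{equation}
E_c=\frac{\mathcal{A}}{8\pi\prod_j\Xi_j}\int_0^{1/2}\frac{d\tau}{(1-\tau)^2}\oint\frac{d\zeta}{2\pi i\,\zeta}\,\frac{q(\tau\zeta)^2}{q(\zeta)} . \label{contour}
\end{equation}
Since $\mathcal{A}=2\pi^N/(N-1)!$, expanding in $x=1/\zeta$ proves (\ref{main}). For distinct $\Xi_i$ we may instead sum the residues at $\zeta=0$ and $\zeta=\Xi_i$:
\begin{equation}
E_c=\frac{\pi^{N-1}}{4(N-1)!}\Bigg[(-1)^N+\frac1{\prod_j\Xi_j}\sum_{i=1}^N\int_0^{\Xi_i/2}d\eta\prod_{j\neq i}\frac{(\eta-\Xi_j)^2}{\Xi_i-\Xi_j}\Bigg].
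\end{equation}

Each factor in (\ref{main}) has the expansion $\tau^2-\tau(2-\tau)x\Xi+(1-\tau)^2\sum_{k\geq2}(x\Xi)^k$. Consider a monomial of degree $N$ in which $n_0$ of the $\Xi_i$ are absent, $n_1$ appear linearly and $n_2$ appear to a higher power. Its coefficient in the integral is
\begin{equation}
(-1)^{n_1}\int_0^{1/2}\tau^{2n_0+n_1}(2-\tau)^{n_1}(1-\tau)^{2n_2-2}\,d\tau. \label{coef}
\end{equation}
The first cases are listed in table I. A bracket denotes the sum of all distinct monomials with the given exponents, so that $[21]=\sum_{i\neq j}\Xi_i^2\Xi_j$. The first three rows agree with \cite{oo}.

\begin{center}
\begin{tabular}{cl}
\multicolumn{2}{c}{Table I}\\
Dim & $E_c\prod_j\Xi_j$\\[3pt]
5 & $\frac{\pi}{96}\big([2]+7[11]\big)$\\[4pt]
7 & $\frac{\pi^2}{1280}\big([3]-4[21]-29[111]\big)$\\[4pt]
9 & $\frac{\pi^3}{322560}\big(15[4]-55[31]+29[22]+211[211]+1569[1111]\big)$\\[4pt]
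11 & $\frac{\pi^4}{6193152}\big(14[5]-49[41]+23[32]+176[311]$\\
 & $\qquad\qquad-88[221]-655[2111]-4966[11111]\big)$
\end{tabular}
\end{center}

If all the $\Xi_i$ equal $\Xi$, then $P_\perp=\Xi/2$ and (\ref{Ec}) reduces to the static value
\begin{equation}
E_0=\frac{(-1)^N\pi^{N-1}}{4^{N+1}(N-1)!}\binom{2N}{N}.
\end{equation}
For a single rotation parameter $a$, put $y=y_1$ and $b=1+a^2y$. The eigenvalues of $2P_\perp$ are $b-2a^2$, $b-2a^2(1-y)$, and $b$ with multiplicity $2N-3$. Hence
\[
(1-a^2)\frac{E_c}{E_0}=\Big\langle b^N-\frac{2N}{2N-1}\left[a^2(2-y)b^{N-1}-a^4(1-y)b^{N-2}\right]\Big\rangle .
\]
Using $\langle y^k\rangle=\binom{N+k-1}{k}^{-1}$ and collecting powers of $a$, we find
\begin{equation}
E_c=E_0\Bigg[1+\frac1{(2N-1)(1-a^2)}\sum_{k=2}^N\frac{\binom Nk}{\binom{N+k-1}k}\,a^{2k}\Bigg]. \label{single}
\end{equation}

The agreement with Kounterterms holds for all $N$. Equation (43) of \cite{oo} expresses the Kounterterm energy through the $r^{-2}$ term of $K^a_b$, which by (\ref{gauss}) is $P^a_b$. In our notation it is a constant multiple of
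\[
\oint\sqrt{-g}\,\left[\sigma_N(P_\perp)-P^t_t\,\sigma_{N-1}(P_\perp)\right]=\oint\sqrt{-g}\,\left[2\sigma_N(P_\perp)-\sigma_N(P)\right].
\]
For a conformally flat metric $\sigma_N(P)$ is proportional to the Euler density, whose integral over $S^1\times S^{2N-1}$ vanishes. The Kounterterm energy is therefore a constant multiple of (\ref{Ec}). Both equal $E_0$ in the static case \cite{olea}, so they coincide.

\section{The KLS Counterterms}

The KLS Lagrangian is $\sum_{2j<n}\mathcal{L}^{(j)}$, where $\mathcal{L}^{(j)}$ has $2j$ derivatives. It is constructed to remove all power divergences from (\ref{T}), whatever the boundary metric \cite{kls,dhss}. We need only this property and the explicit terms with $j\leq3$ given in \cite{kls,dm}.

Put $D_j=\mathcal{L}^{(j)}-\alpha_jL_j$, so that $D_0=D_1=0$. Let $S$, $C$ and $Y_{abc}=\nabla_cS_{ab}-\nabla_bS_{ac}$ be the Schouten, Weyl and Cotton tensors of $\gamma$, and write $C(S,S)=C_{acbd}S^{ab}S^{cd}$. Commuting derivatives shows that, up to a divergence,
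\[
|\nabla S|^2-|\nabla\,{\rm tr}S|^2=\tfrac12|Y|^2+C(S,S)+{\rm tr}S\,{\rm tr}S^2-n\,{\rm tr}S^3 .
\]
Substituting $R_{ab}=(n-2)S_{ab}+\gamma_{ab}\,{\rm tr}S$ in the KLS terms, taken with the Euclidean sign, then gives
\[
\mathcal{L}^{(2)}=-\frac{\sigma_2(S)}{n-4},\qquad \mathcal{L}^{(3)}=\frac{3(n-4)\sigma_3(S)+C(S,S)-\frac12|Y|^2}{(n-2)(n-4)(n-6)} .
\]
For the Lovelock densities we insert $\kappa_{ab}=C^{ab}{}_{ab}+S_a+S_b$ in the sums over pairs and use the tracelessness of $C$. With $S\cdot C^2=S^{ab}C_{acde}C_b{}^{cde}$,
\begin{align*}
L_2&=(n-2)(n-3)\sigma_2(S)+\tfrac18|C|^2,\\
\frac{L_3}{n-5}&=(n-3)(n-4)\sigma_3(S)+\tfrac12(n-4)C(S,S)+\tfrac18|C|^2{\rm tr}S-\tfrac12S\cdot C^2+O(C^3).
\end{align*}
Let $\nu=(n-2)(n-3)(n-4)$. Then $\alpha_2=-1/\nu$ and $\alpha_3=3/[\nu(n-5)(n-6)]$, so
\begin{align}
D_2&=\frac{|C|^2}{8\nu},\notag\\
D_3&=-\frac{C(S,S)}{2\nu}-\frac{3|C|^2{\rm tr}S-12\,S\cdot C^2+4(n-3)|Y|^2}{8\nu(n-6)}+O(C^3). \label{D}
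\end{align}
These vanish on $g$. They do not vanish on the cutoff surfaces, which in general are not conformally flat.

Set $m=0$ and $\rho=z^2$, and define
\[
f_j(\rho)=\oint\sqrt{-g_z}\,D_j[g_z]=\sum_kf_{j,k}\,\rho^k .
\]
A constant rescaling of $\gamma_{tt}$ leaves all scalars of a static metric unchanged. It follows that $\oint\sqrt{-\gamma}\,\Pi^t_t=\oint\sqrt{-\gamma}\,\mathcal{L}$ for any counterterm. The KLS Casimir energy is therefore $E_c+\Delta$, with
\begin{equation}
\Delta=\frac1{8\pi}\lim_{\rho\to0}\rho^{-N}\sum_{j<N}\rho^jf_j(\rho). \label{Delta}
\end{equation}
There is a second relation. Both stress tensors are finite, so the two tensors $\Pi^a_b$ differ by $O(\rho^N)$. Contracting their difference with $g_z^{-1}\partial_\rho g_z$ and integrating gives
\begin{equation}
\sum_{j<N}\rho^jf_j'(\rho)=O(\rho^N). \label{second}
\end{equation}
This will let us treat $d=11$ without knowing the eight-derivative counterterm.

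To expand (\ref{D}), decompose $p_ap_b=c_{ab}+\theta_a+\theta_b$ for $a\neq b$, where
\[
\sum_{b\neq a}c_{ab}=0,\qquad (n-2)\theta_a=\sigma_1p_a-p_a^2-\frac{\sigma_2}{n-1},\qquad\sigma_k=\sigma_k(P).
\]
The $c_{ab}$ and $\theta_a$ are the components of the Weyl part $\mathcal{C}$ and the Schouten part $\Theta$ of the tensor $P_{ac}P_{bd}-P_{ad}P_{bc}$. Define $\Upsilon_{abc}=\nabla_c\Theta_{ab}-\nabla_b\Theta_{ac}$ and
\[
w=4\sum_{a<b}c_{ab}^2,\qquad X=\sum_{a<b}c_{ab}\,p_ap_b(p_a+p_b),\qquad Z=2\sum_{a<b}c_{ab}^2(p_a+p_b).
\]
Inserting the decomposition in $X$, and then the formula for $\theta_a$, we find
\begin{equation}
X-\frac Z2=\sum_{a<b}c_{ab}(\theta_ap_b+\theta_bp_a)=\frac{\sigma_1w-2X}{2(n-2)}. \label{XZ}
\end{equation}

By (\ref{gauss}), $\kappa_{ab}=(K_a-1)+(K_b-1)+(K_a-1)(K_b-1)$, with $K_a-1=\rho p_a+\frac12\rho^2p_a^2+\cdots$. Only the product term contributes to $C$, while $S_a=K_a-1+\rho^2\theta_a+\cdots$. The Codazzi equation removes $K^a_b$ from $Y$. Up to $O(\rho^6)$, the invariants of $\gamma$ are thus
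\begin{gather*}
|C|^2=\rho^4w+4\rho^5X,\qquad C(S,S)=\tfrac12\rho^4w+\rho^5(4X-Z),\\
|C|^2{\rm tr}S=\rho^5\sigma_1w,\qquad S\cdot C^2=\rho^5Z,\qquad |Y|^2=\rho^5|\Upsilon|^2 .
\end{gather*}
Since $\sqrt{-g_z}=\sqrt{-g}\,(1-\frac12\rho\sigma_1+\cdots)$, the lowest coefficients of $f_2$ and $f_3$ are
\begin{align}
f_{2,2}&=\oint\sqrt{-g}\,\frac{w}{8\nu},\qquad f_{2,3}=\oint\sqrt{-g}\,\frac{8X-\sigma_1w}{16\nu},\qquad f_{3,1}=-\oint\sqrt{-g}\,\frac{w}{4\nu},\notag\\
f_{3,2}&=-\oint\sqrt{-g}\left[\frac{16X-4Z-\sigma_1w}{8\nu}+\frac{3\sigma_1w-12Z+4(n-3)|\Upsilon|^2}{8\nu(n-6)}\right]. \label{fs}
\end{align}
They satisfy $2f_{2,2}+f_{3,1}=0$, as (\ref{second}) requires.

The sum in (\ref{Delta}) begins at order $\rho^4$, so $\Delta=0$ for $d=5$ and $7$. For $d=9$,
\begin{equation}
\Delta_9=\frac{f_{2,2}+f_{3,1}}{8\pi}=-\frac{\pi^3\langle w\rangle}{23040\prod_j\Xi_j}\leq0 . \label{D9}
\end{equation}
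For $d=11$, the $\rho^4$ term of (\ref{second}) reads $3f_{2,3}+2f_{3,2}+f_{4,1}=0$. Hence
\begin{equation}
8\pi\Delta_{11}=-2f_{2,3}-f_{3,2}=\oint\sqrt{-g}\;\frac{32X-28Z+3\sigma_1w+28|\Upsilon|^2}{10752}. \label{D11a}
\end{equation}

The derivative term can be eliminated on the Kerr-AdS boundary. In the frame of (\ref{P}) we have $\mathbf{e}_c(v_a)=M_{ac}$ and $\nabla_c\mathbf{e}_a=\delta_{ac}v_b\mathbf{e}_b-v_a\mathbf{e}_c$. With $h=Mv$ these give
\begin{equation}
\nabla_cP_{ab}=-g_{ab}h_c-g_{ac}h_b-g_{bc}h_a,\qquad\nabla_ah_b=(P^2)_{ab}-\left(\tfrac14s^2+v\cdot h\right)g_{ab}. \label{dP}
\end{equation}
The first equation implies
\[
\Upsilon_{abc}=-\frac{n+1}{n-2}(P_{ab}h_c-P_{ac}h_b)+\text{terms proportional to $g_{ab}$ or $g_{ac}$}.
\]
Because $\nabla P$ is totally symmetric, $P_{ac}P_{bd}-P_{ad}P_{bc}$ obeys the second Bianchi identity. Thus $\nabla^d\mathcal{C}_{dabc}=-(n-3)\Upsilon_{abc}$, and $\Upsilon$ is traceless. An integration by parts using (\ref{dP}) now yields
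\begin{align*}
\oint\sqrt{-g}\,|\Upsilon|^2&=\frac{2(n+1)}{(n-2)(n-3)}\oint\sqrt{-g}\,P^{ab}h^c\nabla^d\mathcal{C}_{dabc}\\
&=\frac{2(n+1)}{(n-2)(n-3)}\oint\sqrt{-g}\,X .
\end{align*}
For $n=10$ we may therefore replace $28|\Upsilon|^2$ by $11X$, while (\ref{XZ}) gives $8Z=18X-\sigma_1w$. Equation (\ref{D11a}) becomes
\begin{equation}
\Delta_{11}=\frac{\pi^4\langle\Phi\rangle}{6193152\prod_j\Xi_j},\qquad\Phi=3(13\sigma_1w-40X). \label{D11}
\end{equation}

It remains to take the averages. The invariant $w$ is unchanged by a common shift of the $p_a$, so it can be written in terms of $e_k=\sigma_k(M)$. The usual expression for the square of a Weyl tensor gives
\[
w=4(e_2^2-2e_1e_3+2e_4)-\frac{8(e_2^2-e_1e_3-2e_4)}{n-2}+\frac{8e_2^2}{(n-1)(n-2)} .
\]
Moreover $8X=\sum_ap_a^2\,\partial w/\partial p_a=\mathcal{V}w-4sw$, where $\mathcal{V}$ is the derivation with $\mathcal{V}e_k=e_1e_k-(k+1)e_{k+1}$. Therefore
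\begin{align*}
n=8:&\quad w=\tfrac4{21}(15e_2^2-35e_1e_3+56e_4),\\
n=10:&\quad \Phi=(e_1-15s)(28e_2^2-63e_1e_3+90e_4)+70e_2e_3-270e_1e_4+750e_5 .
\end{align*}
By (\ref{det}), the averages are symmetric homogeneous polynomials of degree $N$ in the $\Xi_i$. For $N=4$ and $5$ such a polynomial is fixed by its values on the line $\Xi=(1-a^2,1,\dots,1)$ and at the points with $k$ entries $1$ and the rest $0$, where $2\leq k\leq N-2$.

On the line, put $\lambda=1-y_1$, so that $\langle\lambda^j\rangle=(N-1)/(N-1+j)$. The nonzero eigenvalues of $M-1$ are $-1$, $-a^2$ and $-a^2\lambda$, and
\begin{align*}
w&=\tfrac{20}{21}a^4\left[3-\lambda+3\lambda^2-a^2\lambda(1+\lambda)+3a^4\lambda^2\right],\\
\Phi&=7a^4(14+14a^2-16a^2\lambda)\left[4-\lambda+4\lambda^2-a^2\lambda(1+\lambda)+4a^4\lambda^2\right]\\
&\quad-70a^6\lambda(1+\lambda+a^2\lambda).
\end{align*}
Their averages are
\begin{equation}
\langle w\rangle=\tfrac37(9a^4-3a^6+4a^8),\qquad 15\langle\Phi\rangle=8624a^4-3168a^6+3144a^8+80a^{10}. \label{line}
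\end{equation}
At the remaining points, the nonzero eigenvalues of $M$ are $1$, with multiplicity $2k-1$, and $\lambda=1-s$, which has the beta distribution with parameters $(N-k,k)$. This gives
\begin{align*}
N=4,\ k=2:&\quad\langle w\rangle=\tfrac4{21}\langle30-24\lambda+30\lambda^2\rangle=\tfrac{36}7,\\
N=5,\ k=2:&\quad\langle\Phi\rangle=\langle-546+1470\lambda-972\lambda^2+1008\lambda^3\rangle=\tfrac{1176}5,\\
N=5,\ k=3:&\quad\langle\Phi\rangle=\langle1800\lambda-1180\lambda^2+1120\lambda^3\rangle=612 .
\end{align*}
Matching coefficients, we obtain
\begin{align*}
7\langle w\rangle&=12[4]-13[31]+38[22]-14[211]+48[1111],\\
15\langle\Phi\rangle&=-80[5]+886[41]+958[32]-2340[311]\\
&\quad+1792[221]-1638[2111]+12720[11111].
\end{align*}
Adding (\ref{D9}) and (\ref{D11}) to the entries of table I gives the KLS Casimir energies in table II.

\begin{center}
\begin{tabular}{cl}
\multicolumn{2}{c}{Table II}\\
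Dim & $(E_c+\Delta)\prod_j\Xi_j$\\[3pt]
5, 7 & as in table I\\[4pt]
9 & $\frac{\pi^3}{322560}\big(-9[4]-29[31]-47[22]+239[211]+1473[1111]\big)$\\[4pt]
11 & $\frac{\pi^4}{92897280}\big(130[5]+151[41]+1303[32]+300[311]$\\
 & $\qquad\qquad+472[221]-11463[2111]-61770[11111]\big)$
\end{tabular}
\end{center}

The published values for $d=9$ with one rotation parameter provide a check. Equations (\ref{single}), (\ref{D9}) and (\ref{line}) give
\begin{align}
E_c&=\frac{\pi^3\,(1225-1225a^2+105a^4+35a^6+5a^8)}{107520\,(1-a^2)},\\
E_c+\Delta_9&=\frac{\pi^3\,(1225-1225a^2+87a^4+41a^6-3a^8)}{107520\,(1-a^2)} .
\end{align}
The first is equation (52) of \cite{oo}. The second is the entry in table II of \cite{dm}.

Both prescriptions are consistent with the Gibbs-Duhem relation. For $m=0$ the lapse is an eigenfunction of the spatial Laplacian with eigenvalue $n$. The bulk Euclidean action with period $\beta$, which is $n/8\pi$ times the volume, therefore equals $\frac\beta{8\pi}\oint\sqrt{-\gamma}\,K^t_t$. Adding the surface terms gives $-\beta\oint\sqrt{-g}\,T^t_t$, which is $\beta$ times the Casimir energy. The black hole action exceeds this by the background-subtracted action. The Casimir terms then cancel in $\beta(E-\sum_i\Omega_iJ_i)-I$, where $I$ is the action and $\Omega_i$ are the angular velocities of the horizon. What is left is one quarter of the horizon area \cite{gpp1,ps}.

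\section{Discussion}

Equation (\ref{main}), together with (\ref{conf}), gives the charges of every Kerr-AdS black hole for the counterterms (\ref{lov}). The nine-dimensional results of \cite{dm} and \cite{oo} are both correct. They belong to prescriptions that differ by a finite term, the square of the Weyl part of $P_{ac}P_{bd}-P_{ad}P_{bc}$. This term has eight derivatives and vanishes on the Einstein static universe, so it cannot be seen in lower dimensions or for static black holes.

Equation (\ref{single}) shows that with one rotation parameter $E_c$ has the sign $(-1)^N$ for every odd $d\geq5$. Its magnitude increases strictly with $|a|$ and diverges as $|a|\to\ell$. The sign need not persist when more planes rotate. By (\ref{coef}) the coefficient of $\Xi_1^N$ is positive, so $E_c\to+\infty$ when $\Xi_2,\dots,\Xi_N\to0$ at fixed $\Xi_1$. For $d=7,11,15,\dots$ it therefore takes every real value.

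The formula also applies beyond holography. On a conformally flat background, and in a scheme without total derivative anomalies, the vacuum stress tensor of a conformal field theory is a dimensionally continued Lovelock tensor \cite{hh}. The sum over pairs shows that this tensor is proportional to (\ref{Tvac}). The Casimir energy of such a theory on (\ref{g}) is thus $E_c/E_0$ times its value on the Einstein static universe.

For the KLS counterterms in odd $d\geq13$ we have determined only the form of the correction. By (\ref{Delta}), $\Delta$ is the integral of a local scalar of $g$ with $2N$ derivatives. The frame relations preceding (\ref{dP}) make any such scalar a polynomial in ${\rm tr}A^k$ and $\mu\cdot A^k\mu$, of total degree $N$ in $A$. Hence $\Delta\prod_j\Xi_j$ is a symmetric homogeneous polynomial of degree $N$. It vanishes for equal $\Xi_i$: the cutoff surfaces are then Einstein universes of some radius $r_0$, each $D_j$ is a constant times $r_0^{-2j}$, and finiteness forces these constants to be zero. Finding the remaining coefficients for all $N$ is an open problem.

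\end{document}
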